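\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\X}{\mathsf X}
\newcommand{\W}{\mathsf W}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\trace}{\operatorname{trace}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Lipschitz functions of noncommuting self-adjoint operators and perturbations in Schatten--von Neumann norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract.} We construct a linear functional calculus $f\mapsto f(A)$ for arbitrary $n$-tuples $A$ of bounded self-adjoint operators. It is the usual calculus if the operators commute. We prove that every Lipschitz function $f$ on $\R^n$ satisfies
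$\|f(A)-f(B)\|_{\bS_p}\le C_{n,p}\|f\|_{\Lip}\max_j\|A_j-B_j\|_{\bS_p}$
for all $p\in(1,\infty)$, with no commutativity assumption. Neither the class of functions nor the range of $p$ can be enlarged. The main tool is an embedding of an arbitrary tuple in a commuting one that preserves approximate joint eigenvectors at all scales.

\medskip

{\bf R\'esum\'e.} Nous construisons un calcul fonctionnel lin\'eaire pour les $n$-uplets quelconques d'op\'erateurs auto-adjoints born\'es. Il prolonge le calcul usuel des $n$-uplets commutatifs, et toute fonction lipschitzienne sur $\R^n$ y v\'erifie une estimation lipschitzienne dans $\bS_p$ pour $1<p<\infty$.
}

\section{\bf Introduction}

This paper is concerned with the behaviour under perturbation of functions of self-adjoint operators that need not commute. For such operators the function itself has first to be defined. Aleksandrov, Nazarov and Peller \cite{ANP1,ANP2} work with the {\it ordered calculus}
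$$
(A_1,A_2)\mapsto\iint f(x_1,x_2)\,dE_{A_1}(x_1)\,dE_{A_2}(x_2).
$$
Using triple operator integrals, they proved that functions in the Besov class $B^1_{\infty,1}(\R^2)$ satisfy Lipschitz type estimates in $\bS_p$ for $1\le p\le2$, and that this is false for $p>2$; see also \cite{AP1}. Peller \cite{Pe2} showed that for three operators and the class $B^1_{\infty,1}(\R^3)$ it is false for every $p$. The same threshold $p=2$ appears in the recent commutator estimates of \cite{Pe3,AP2}. Estimates for all $n$ and $p$ are elementary if $\int|\eta|\,|\hat f(\eta)|\,d\eta<\infty$, but on the Sobolev scale this costs $n/2$ additional derivatives.

Much more is known in the commutative case. Lipschitz functions need not be operator Lipschitz \cite{F}, while functions of class $B^1_{\infty,1}$ are operator Lipschitz \cite{Pe1,APPS,NP}. For $1<p<\infty$, Potapov and Sukochev \cite{PS} settled Krein's problem by showing that {\it every} Lipschitz function on $\R$ is Lipschitz in the norm of $\bS_p$. This was extended to commuting tuples in \cite{KPSS}, and a weak type estimate at $p=1$ was obtained in \cite{CSZ}.

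It is natural to ask whether the losses in the noncommutative case are caused by noncommutativity itself or only by the choice of the calculus. We show that with a suitable calculus nothing is lost. By a {\it tuple} we mean an $n$-tuple $A=(A_1,\dots,A_n)$ of bounded self-adjoint operators on a separable Hilbert space $\h$. We write $\|\cdot\|_p$ for the norm of $\bS_p$.

\begin{thm}\label{main}
With every Lipschitz function $f$ on $\R^n$ and every tuple $A$ one can associate an element $f(A)$ of the unital $C^*$-algebra generated by $A$ so that the following holds.

{\rm(i)} The map $f\mapsto f(A)$ is linear, sends $1$ to $I$ and $x_j$ to $A_j$, and $\bar f(A)=f(A)^*$. Moreover, $\pi(f(A))=f(\pi(A))$ for every unital $*$-representation $\pi$ of this algebra.

{\rm(ii)} If the $A_j$ commute, then $f(A)$ is given by the spectral theorem.

{\rm(iii)} If $1<p<\infty$ and $A$, $B$ are arbitrary tuples with $A_j-B_j\in\bS_p$, then $f(A)-f(B)\in\bS_p$ and
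\begin{equation}\label{lip}
\|f(A)-f(B)\|_p\le C_{n,p}\|f\|_{\Lip}\max_j\|A_j-B_j\|_p.
\end{equation}
\end{thm}

The Lipschitz condition is necessary, as is seen from operators on a one-dimensional space. By the counterexamples quoted above, our calculus cannot be the ordered one. However, the two agree modulo $\bS_p$ on Schwartz functions when the commutators $[A_i,A_j]$ belong to $\bS_p$ (Theorem \ref{ord}).

Several ideas used below come from earlier work. Splitting $f$ into frequency bands goes back to \cite{Pe1}. Averages of ordered exponentials are familiar from the Feynman--Kac formula and Feynman's operational calculi \cite{J}. Transference from vector-valued Fourier multipliers is used as in \cite{PWS,PS}, and the separate treatment of rows and columns is in the spirit of \cite{CGPT}. The induction on the exponent in Theorem \ref{boot} is modelled on \cite{NSW,DR} and its noncommutative version \cite{HWW}.

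In \S\,2 we define the calculus. In \S\,3 we construct a commuting model of an arbitrary tuple. In \S\,4 we estimate sums of transformers, that is, of linear maps acting on operators. Inequality \eqref{lip} is proved in \S\,5, and in \S\,6 we discuss the cases $p=1$ and $p=\infty$.

Throughout, $\bS_\infty$ is the space of bounded operators, $\f\otimes\f'=(\cdot,\f')\f$, and $\|T\|_{p\to p}$ is the norm of a transformer $T$ on $\bS_p$. Its adjoint $T^*$ refers to the pairing $\trace(XY^*)$. Constants denoted by $C$ do not depend on the operators, unless stated otherwise.

\section{\bf A functional calculus for noncommuting tuples}

Let $\nu$ be the multiple of $|\xi|^{-3/2}d\xi$ for which $\int_\R(1-\cos t\xi)\,d\nu(\xi)=|t|^{1/2}$. Note that $\int_{-1}^1|\xi|\,d\nu(\xi)<\infty$. Put
$$
\psi(t)=\int_{-1}^1(1-e^{it\xi})\,d\nu(\xi),\qquad g(x)=\exp\Big(-\sum_j\psi(x_j)\Big).
$$
Then $\psi\ge0$, $|t|^{1/2}-C\le\psi(t)\le|t|^{1/2}$, and $g$ is an even Schwartz function. For $x\in\R^n$ and $k\in\Z$ we set
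$$
L(x)=\sum_j|A_j-x_j|^{1/2},\qquad H_k(x)=\sum_j\psi\big(2^{-k}(A_j-x_j)\big),\qquad H=H_0.
$$
Thus
\begin{equation}\label{HL}
2^{-k/2}L(x)-C\le H_k(x)\le2^{-k/2}L(x).
\end{equation}

Let $\W$ be the pure jump L\'evy process in $\R^n$ with independent coordinates, each with L\'evy measure $\nu$. Let $\X$ be the analogous process with $\nu$ restricted to $[-1,1]$. Both have paths of locally bounded variation. Let $U_t$ be the product of the unitary operators $e^{i(\X_s-\X_{s-})\cdot A}$ over all jumps with $s\le t$, later jumps standing to the left. Define $\tilde U_t$ in the same way from $\W$. These products converge in norm, and
\begin{equation}\label{FK}
\E\big[U_te^{-ix\cdot\X_t}\big]=e^{-tH(x)},\qquad\E\big[\tilde U_te^{-ix\cdot\W_t}\big]=e^{-tL(x)}.
\end{equation}
For a finite L\'evy measure such a formula is obtained by conditioning on the number of jumps. We get \eqref{FK} by discarding small jumps and passing to the limit. It follows that
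\begin{equation}\label{var}
\E\|(U_t-e^{iy\cdot\X_t})\f\|^2=\E\|(U_t^*-e^{-iy\cdot\X_t})\f\|^2=2\big((I-e^{-tH(y)})\f,\f\big),
\end{equation}
and similarly for $\tilde U_t$ and $L$.

For $0<t\le1$ the density of $\X_t$ is at most $(2\pi)^{-n}\int g^t\le Ct^{-2n}$. By Plancherel's theorem, every $\h$-valued random vector $F$ satisfies
\begin{equation}\label{Pl}
\int_{\R^n}\big\|\E[Fe^{-ix\cdot\X_t}]\big\|^2dx\le Ct^{-2n}\,\E\|F\|^2.
\end{equation}
Taking $F=U_t\f$, and then writing $e^{-tH}=(e^{-tH/2})^2$, we obtain
\begin{equation}\label{Bes}
\int\|e^{-tH(x)}\f\|^2dx\le Ct^{-2n}\|\f\|^2,\qquad
\Big\|\int b(x)e^{-tH(x)}dx\Big\|\le Ct^{-2n}\|b\|_{L^\infty}.
\end{equation}

For a bounded function $c$, put
$$
\Phi_k(c;A)=2^{-kn}\int c(x)e^{-H_k(x)}\,dx=\Phi_0\big(c(2^k\cdot);2^{-k}A\big).
$$
The integral converges in norm, because $L(x)\ge|x|^{1/2}-\sum_j\|A_j\|^{1/2}$. By \eqref{Bes}, $\|\Phi_k(c;A)\|\le C\|c\|_{L^\infty}$. If the $A_j$ commute, then $\Phi_k(c;A)=(c*g_k)(A)$, where $g_k=2^{-kn}g(2^{-k}\cdot)$.

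Fix a real even Schwartz function $\vartheta$ such that $\hat\vartheta=1$ near $0$ and $\hat\vartheta$ is supported in a closed ball centred at $0$ on which $\hat g>0$. Define $\varkappa$ by $\hat\varkappa(\eta)=(\hat\vartheta(\eta)-\hat\vartheta(2\eta))/\hat g(\eta)$. Let $\vartheta_k$ and $\varkappa_k$ be dilated in the same way as $g_k$. For a Lipschitz function $f$ put $f_k=f*\vartheta_k$ and $c_k=f*\varkappa_k$. Then
\begin{equation}\label{ck}
c_k*g_k=f_k-f_{k+1},\qquad 2^{-k}\|c_k\|_{L^\infty}+\|\nabla f_k\|_{L^\infty}+2^k\|\nabla^2f_k\|_{L^\infty}\le C\|f\|_{\Lip}.
\end{equation}

\medskip

{\bf Definition.} {\it We put $f(A)=\lim_{m\to\infty}f^{(m)}(A)$, where}
$$
f^{(m)}(A)=f_m(0)I+\nabla f_m(0)\cdot A+\sum_{-m\le k<m}\Phi_k(c_k;A).
$$

\begin{lem}\label{def}
The limit exists in the operator norm, and statements {\rm(i)} and {\rm(ii)} of Theorem {\rm\ref{main}} hold.
\end{lem}

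\begin{proof}
Suppose first that $\|A_j\|\le1$, and consider $\Phi_0(c;\tau A)$ for $|\tau|\le1$. The first two $\tau$-derivatives of $\psi(\tau A_j-x_j)$ are bounded uniformly in $x$, by the integral formula for $\psi$. Duhamel's formula and the bound $H(x)\ge|x|^{1/2}-C$ show that the second derivative of $\Phi_0(c;\tau A)$ has norm at most $C\|c\|_{L^\infty}$. At $\tau=0$ the value is $(c*g)(0)I$ and the first derivative is $\nabla(c*g)(0)\cdot A$.

For a general tuple we rescale and use \eqref{ck}. For large $m$ this gives
$$
\|f^{(m+1)}(A)-f^{(m)}(A)\|\le C2^{-m}\|f\|_{\Lip}\big(1+\max_j\|A_j\|^2\big).
$$
So the limit exists. If $f$ is affine, then $c_k=0$ and $f_m=f$. The rest of (i) is clear from the formula. For commuting $A_j$, the operator $f^{(m)}(A)$ is the value at $A$ of the function $f_{-m}(x)-f_m(x)+f_m(0)+\nabla f_m(0)\cdot x$. This function tends to $f$ locally uniformly.
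\end{proof}

Let $\Gamma_k(K)$ be the derivative of $\Phi_k(c_k;A)$ when $A_j$ is perturbed in the direction $K$. The index $j$ is suppressed. Applying Duhamel's formula twice, we find that
\begin{equation}\label{der}
\Gamma_k(K)=\int_{-1}^1\int_0^1i\xi\,S_{k,\xi}\big(e^{iv\xi2^{-k}A_j}Ke^{i(1-v)\xi2^{-k}A_j}\big)\,dv\,d\nu(\xi),
\end{equation}
where $b_{k,\xi}(x)=2^{-k}c_k(x)e^{-i\xi2^{-k}x_j}$ and
$$
S_{k,\xi}(Z)=2^{-kn}\int_0^1\int_{\R^n}b_{k,\xi}(x)\,e^{-uH_k(x)}Ze^{-(1-u)H_k(x)}\,dx\,du.
$$
Our task is to bound $\sum_{-m\le k<m}\Gamma_k$ on $\bS_p$ independently of $m$ and $A$.

\section{\bf Commuting models}

Put $\e=1/(48n+36)$.

\medskip

{\bf Definition.} {\it Let $V:\h\to\K$ be an isometry, and let $N$ be a $d$-tuple of possibly unbounded self-adjoint operators on $\K$ with a joint spectral measure. For $y\in\R^d$ and $k\in\Z$ put
$$
[\f]_y=\big\||N-y|^\e V\f\big\|,\qquad\|\f\|_{k,y}=\|\f\|+2^{-k\e}[\f]_y.
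$$
We call $(V,N)$ a model on $\h$ if $[V^*w]_y\le C\||N-y|^\e w\|$ for all $y$ and $w$.}

\medskip

For example, $(I,N)$ is always a model. Vectors with $\|\f\|_{k,y}\asymp\|\f\|$ should be thought of as localized within distance $2^k$ of $y$. The next theorem identifies them with approximate joint eigenvectors of $A$.

\begin{thm}\label{model}
Let $A$ be a tuple, let $t_0$ be an integer power of $2$, and put $\rho_y=(L(y)+t_0^{-1})^2$. There is a model $(V,N)$ with $d=n$ such that
$$
C^{-1}\|\rho_y^\e\f\|\le[\f]_y\le C\|\rho_y^\e\f\|,\qquad y\in\R^n,\quad\f\in\h.
$$
All constants depend only on $n$.
\end{thm}

\begin{proof}
{\it Step 1. The construction.} Let $t$ range over $t_0,t_0/2,t_0/4,\dots$. In the space of square integrable $\h$-valued functions of $(\W_s)_{s\le t_0}$, let $\K_t$ be the subspace of functions of $(\W_s)_{t\le s\le t_0}$, and let $\cE_t$ be the orthogonal projection onto it. Put $\cE_{2t_0}=0$ and $\cD_t=\cE_t-\cE_{2t}$. Since $\cE_t\to I$ as $t\to0$, the map $JF=(\cD_tF)_t$ is an isometry into $\K=\bigoplus_t\K_t$. We define
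$$
V\f=J(\tilde U_{t_0}\f).
$$

We have $\K_t=L^2(q_t(z)dz;\mathcal G_t)$. Here $z=\W_t$, $q_t$ is its density, and $\mathcal G_t$ is the space of square integrable $\h$-valued functions of the increments after time $t$. It is classical \cite{Z} that
$$
q_t(z)=t^{-2n}q_1(t^{-2}z),\qquad q_1(z)\asymp\prod_j(1+|z_j|)^{-3/2},\qquad|\nabla q_1|\le Cq_1.
$$
Hence $\ell_t=(\nabla\log q_t)(\W_t)$ satisfies $|\ell_t|\le Ct^{-2}$. Let $\nabla$ be the gradient in $z$ on $\K_t$. It corresponds to adding a constant vector to the path, so it is compatible with the inclusions $\K_s\subset\K_t$, $s\ge t$. Put
$$
N^{(t)}=-iq_t^{-1/2}\nabla q_t^{1/2}=-i(\nabla+\ell_t/2),\qquad N=\bigoplus_tN^{(t)}.
$$
The Fourier transform of $q_t^{1/2}F$ in $z$ diagonalizes $N^{(t)}$. In particular, $N$ has no joint eigenvalues.

If $F\in\K_t$ and $s\ge t$, then $(q_s\cE_sF)(z)$ is the mean of $(q_tF)(z-\W_s+\W_t)$ over the increments in $[t,s]$. Differentiating, we get $(\nabla+\ell_s)\cE_sF=\cE_s(\nabla+\ell_t)F$. Therefore
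$$
iN^{(s)}\cD_sF=\cD_s(iN^{(t)}F)+\tfrac12\cD_s(\ell_tF)+O(s^{-2}\|F\|).
$$
The components of $JF$ with $s<t$ vanish. Summing the squares over $s\ge t$, we obtain, for $F$ in the domain of $N^{(t)}$,
\begin{equation}\label{int}
\|N_jJF-JN_j^{(t)}F\|\le Ct^{-2}\|F\|.
\end{equation}

We are going to prove that for $0<s\le r$,
\begin{equation}\label{two}
\big\|1_{\{|N-y|\ge r\}}V1_{\{\rho_y\le s\}}\big\|\le C\Big(\frac sr\Big)^{2\e},\qquad
\big\|1_{\{|N-y|\le s\}}V1_{\{\rho_y\ge r\}}\big\|\le C\Big(\frac sr\Big)^{2\e}.
\end{equation}
Multiplication by $e^{-iy\cdot\W_{t_0}}$ commutes with all $\cE_t$, shifts $N$ by $y$, and replaces $A$ by $A-y$ in $\tilde U_{t_0}$. So we may assume that $y=0$. For a unit vector $\f$ put $F=\tilde U_{t_0}\f$. Then $F$ has norm $1$ at every sample point.

\smallskip

{\it Step 2. The first inequality.} Let $\f$ lie in the spectral subspace $\{\rho_0\le s\}$. Then $s^{-1/2}\le t_0$, so we can choose $t\asymp s^{-1/2}(s/r)^{2/5}$. The function $F_t=\tilde U_{t_0}\tilde U_t^*\f$ depends only on the increments after time $t$. Thus $\nabla F_t=0$, and $\||N|JF_t\|\le Ct^{-2}$ by \eqref{int}. By the analogue of \eqref{var}, $\|F-F_t\|^2\le2ts^{1/2}$. Hence
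$$
\|1_{\{|N|\ge r\}}V\f\|\le C\big(t^{1/2}s^{1/4}+t^{-2}r^{-1}\big)\le C(s/r)^{1/5}.
$$

{\it Step 3. The second inequality.} Let $\f$ lie in the spectral subspace $\{\rho_0\ge r\}$. Choose powers of two $R\ge2$ and $t$ with $R^{4n+3}\asymp r/s$ and $Rr^{-1/2}\le t<2Rr^{-1/2}$. Put $t_1=R^{2n}t$, so that $st_1^2\asymp R^{-1}$.

The $\mathcal G_{t'}$-norm of $(\cD_{t'}F)(z)$ is at most $2$ for almost all $z$. By the inequalities of H\"older and Hausdorff--Young,
$$
\|1_{\{|N^{(t')}|\le s\}}\cD_{t'}F\|\le Cs^{n/6}\|q_{t'}^{1/2}\|_{L^{3/2}}=C(st'^2)^{n/6}.
$$
So the components with $t'<t_1$ contribute at most $CR^{-1/6}$.

Other components exist only if $t_1\le t_0$. In that case let $w$ be a unit vector in $\bigoplus_{t'\ge t_1}\K_{t'}$ that lies in the spectral subspace $\{|N|\le s\}$, and put $G=J^*w\in\K_{t_1}$. We have to estimate $(V\f,w)=(F,G)$. The adjoint form of \eqref{int} gives $\|\nabla G\|\le C(s+t_1^{-2})\le Ct_1^{-2}$.

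Regard $G$ as an element of $\K_t$. Let $\bar G\in\mathcal G_t$ be its mean in $z$, with respect to Lebesgue measure, over the cube $Q=[-Rt^2,Rt^2]^n$. On $Q$ we have $C^{-1}R^{-3n/2}\le t^{2n}q_t\le C$. By the Poincar\'e inequality,
$$
\|1_Q(G-\bar G)\|\le CR^{3n/4+1}t^2\|\nabla G\|\le CR^{-1}.
$$
The probability that $\W_t\in Q$ is bounded below, so $\|\bar G\|\le C$. The probability that $\W_t\notin Q$ is at most $CR^{-1/2}$, so $\|(1-1_Q)F\|\le CR^{-1/4}$. Finally, $t_0^{-1}\le r^{1/2}/2$, so $\f$ lies in the spectral subspace $\{L(0)\ge r^{1/2}/2\}$. Averaging over the path up to time $t$ and using \eqref{FK}, we get
$$
|(F,\bar G)|\le\|e^{-tL(0)}\f\|\,\|\bar G\|\le Ce^{-R/2}.
$$
Consequently, $|(F,G)|\le CR^{-1/4}$. Since $R^{-1/6}\asymp(s/r)^{2\e}$, this proves \eqref{two}.

\smallskip

{\it Step 4.} By \eqref{two}, the block of $V$ between the spectral subspaces $\{2^l\le\rho_y<2^{l+1}\}$ and $\{2^i\le|N-y|<2^{i+1}\}$ has norm at most $C2^{-2\e|i-l|}$. The Schur test gives
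$$
[\f]_y\le C\|\rho_y^\e\f\|,\qquad\|\rho_y^\e V^*w\|\le C\big\||N-y|^\e w\big\|.
$$
Together these show that $(V,N)$ is a model. The second one with $w=V\f$ gives the lower bound for $[\f]_y$.
\end{proof}

The function $t^{4\e}$ is operator monotone, and $1-e^{-t}\le t^{4\e}\le1+t$. So Theorem \ref{model} and \eqref{HL} imply that
\begin{gather}
\big\||A_j-y_j|^\e\f\big\|\le C[\f]_y,\qquad\big((I-e^{-H_k(y)})\f,\f\big)^{1/2}\le C2^{-k\e}[\f]_y,\label{m1}\\
\|\f\|_{k,y}\le C\big\|(I+H_k(y))^{1/2}\f\big\|\quad\text{if}\quad2^{k/2}\ge t_0^{-1}.\label{m2}
\end{gather}

\section{\bf Sums of transformers in Schatten--von Neumann norms}

In this section $(V,N)$ is an arbitrary model. Sequences are indexed by $k$ in a finite interval of $\Z$, and all hypotheses are uniform in $k$. The constants in the conclusions depend only on $d$, $\e$, $p$ and the constants and exponents in the hypotheses. The letter $\delta$ denotes an exponent in $(0,\e]$ that may decrease from line to line.

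Put $\iota Z=VZV^*$, so that $\iota^*X=V^*XV$ and $\iota^*\iota=1$. With $\gamma$ a standard Gaussian vector in $\R^d$, put
$$
P_kX=\E\big[e^{i2^{-k}\gamma\cdot N}Xe^{-i2^{-k}\gamma\cdot N}\big].
$$
This is the double operator integral with integrand $\exp(-4^{-k}|x-x'|^2/2)$ with respect to the spectral measure of $N$. Fix a real $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_k\chi(2^{-k}x)^2=1$ for $x\ne0$. Let $\Delta_k$ be the double operator integral with integrand $\chi(2^{-k}(x-x'))$.

Let $\|(Z_k)\|_{\Rad_p}=(\E\|\sum_k\pm Z_k\|_p^2)^{1/2}$, with independent random signs. Let $\cR_p(T_k)$ be the norm of the map $(Z_k)\mapsto(T_kZ_k)$ on $\Rad_p$. We use the following known facts.

\smallskip

(F1) For $2\le p<\infty$, the square of $\|(Z_k)\|_{\Rad_p}$ is equivalent to $\|\sum Z_kZ_k^*\|_{p/2}+\|\sum Z_k^*Z_k\|_{p/2}$, see \cite{LP}. For $1<p<\infty$ the spaces $\Rad_p$ form a complex interpolation scale, and $\Rad_p^*=\Rad_{p'}$, with equivalent norms \cite{HNVW}.

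(F2) For every $\chi\in C_c^\infty(\R^d\setminus\{0\})$ and $1<p<\infty$, we have $\|\sum\pm\Delta_k\|_{p\to p}\le C$. This is Mikhlin's theorem for the UMD space $\bS_p$, transferred to the group of isometries $X\mapsto e^{i\eta\cdot N}Xe^{-i\eta\cdot N}$; see \cite{HNVW,CW,PWS}. By randomization and duality,
$$
\|(\Delta_kX)\|_{\Rad_p}\le C\|X\|_p,\qquad\Big\|\sum\Delta_kX_k\Big\|_p\le C\|(X_k)\|_{\Rad_p},\qquad\cR_p(\Delta_k)\le C.
$$

(F3) If $X_k\ge0$ and $1\le q<\infty$, then $\|\sum P_kX_k\|_q\le C\|\sum X_k\|_q$. Indeed, for $k\le m$ the $P_k$ are powers of the positive, unital, trace preserving, symmetric map $P_m$. By the maximal theorem of Junge and Xu \cite[Theorem 0.1(ii)]{JX}, for $q>1$ and $Y\ge0$ there is $Y'$ with $P_kY\le Y'$ for all $k\le m$ and $\|Y'\|_{q'}\le C\|Y\|_{q'}$. The claim follows by duality, and it is trivial for $q=1$.

\smallskip

Since $\cR_2(T_k)=\max_k\|T_k\|_{2\to2}$, interpolation gives the following principle.

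\smallskip

(F4) Let $l$ range over $\Z$ or $\Z^2$. Suppose that $\|F_{k,l}\|_{2\to2}\le C2^{-\delta|l|}$ and that $\cR_{p_1}(F_{k,l})\le C_\eta2^{\eta|l|}$ for every $\eta>0$. Then $\sum_l\cR_p(F_{k,l})\le C$ if $p=2$ or if $p$ lies strictly between $2$ and $p_1$.

\medskip

{\bf Definition.} {\it A random operator $a$ on $\h$ is regular at level $k$ if there is a random function $\alpha$ on $\R^d$, its symbol, such that $\|a\|\le C$, $|\alpha|\le C$, and for all $y$, $y'$, $\f$ and $l\ge0$,
\begin{gather}
\E|\alpha(y)-\alpha(y')|^2\le C^2(2^{-k}|y-y'|)^{2\delta},\label{hol}\\
\E\|(a-\alpha(y))\f\|^2+\E\|(a^*-\overline{\alpha(y)})\f\|^2\le C^22^{-2\delta l}\|\f\|_{k-l,y}^2.\notag
\end{gather}
A transformer is regular at level $k$ if it is a sum of a bounded number of maps $Z\mapsto\E[aZb]$, with $a$ and $b$ regular at level $k$. Its symbol is the corresponding sum of the functions $\E[\alpha\beta]$.}

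\medskip

Products and adjoints of regular operators are regular. Regular transformers and their adjoints are regular and bounded on $\bS_p$, $1\le p\le\infty$. If a bounded random function $\alpha$ satisfies \eqref{hol}, then
$$
\alpha[N]:=V^*\alpha(N)V
$$
is regular with symbol $\alpha$. In particular, $\iota^*P_k\iota$ is regular at level $k$ with symbol $1$. If $T$ is regular at level $k$ with symbol $\sigma$, then
\begin{equation}\label{atom}
\|T(\f\otimes\f')-\sigma(y)\,\f\otimes\f'\|_1\le C2^{-\delta l}\|\f\|_{k-l,y}\|\f'\|_{k-l,y},\qquad l\ge0.
\end{equation}

For $Z\in\bS_1(\h)$, put
$$
\omega_k(Z)=\inf\sum_i|\lambda_i|\min\big\{1,\,2^{-k\e}([\f_i]_{y_i}+[\f_i']_{y_i})\big\}.
$$
The infimum is over all points $y_i$ and all expansions $Z=\sum\lambda_i\f_i\otimes\f_i'$ with $\sum|\lambda_i|<\infty$ and $\|\f_i\|,\|\f_i'\|\le1$. This is a seminorm dominated by $\|Z\|_1$. For $l\ge0$ and bounded $\alpha$,
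\begin{gather}
\omega_{k+l}(\f\otimes\f')\le2^{-\e l}\|\f\|_{k,y}\|\f'\|_{k,y},\qquad\|(1-P_k)\iota Z\|_1\le C\omega_k(Z),\label{om1}\\
\omega_k(\alpha[N]Z)+\omega_k(Z\alpha[N])\le C\|\alpha\|_{L^\infty}\,\omega_k(Z).\label{om2}
\end{gather}
The second inequality in \eqref{om1} follows if we replace $N$ by $N-y_i$ in the definition of $P_k$ and use $|e^{it}-1|\le2|t|^\e$. Inequality \eqref{om2} follows from the definition of a model.

\medskip

{\bf Definition.} {\it A transformer $T$ is localizing at level $k$ if $\omega_{k+l}(TZ)\le C2^{-\delta l}\|Z\|_1$ for $l\ge0$. It is standard at level $k$ if it is regular, and both $T$ and $T^*$ are localizing, at that level.}

\medskip

Put $\f_y=V^*e^{-4^{-k}|N-y|^2}w$, and define $\f_y'$ in the same way from $w'$. A Gaussian integral and the definition of a model give
\begin{equation}\label{dec}
\iota^*P_k(w\otimes w')=c_d2^{-kd}\int\f_y\otimes\f_y'\,dy,\qquad2^{-kd}\int\|\f_y\|_{k,y}^2\,dy\le C\|w\|^2.
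\end{equation}
Hence $\iota^*P_k\iota$ is standard at level $k$.

\begin{lem}\label{L2}
Let $T$ be regular at level $k$, and let $l\ge0$.

{\rm(i)} If $T$ has symbol $0$, then $\|T\iota^*P_{k-l}\|_{2\to2}+\|P_{k-l}\iota T\|_{2\to2}\le C2^{-\delta l}$.

{\rm(ii)} If $T$ is localizing at level $k$, then $\|(1-P_{k+l})\iota T\|_{2\to2}\le C2^{-\delta l}$.
\end{lem}

\begin{proof}
On $\bS_1$, the estimate for $T\iota^*P_{k-l}$ follows from \eqref{atom} and \eqref{dec}, and the estimate in (ii) follows from \eqref{om1}. Both maps are bounded on $\bS_\infty$, and we interpolate. For $P_{k-l}\iota T$ we pass to the adjoint.
\end{proof}

We call a sequence of transformers $F_k$ with values in $\bS_2(\K)$ {\it centred} if
$$
\|P_{k-l}F_k\|_{2\to2}+\|(1-P_{k+l})F_k\|_{2\to2}\le C2^{-\delta l},\qquad l\ge0.
$$
On $\bS_2$, double operator integrals obey the spectral calculus. So a centred sequence satisfies
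\begin{equation}\label{cen}
F_k=\sum_{l\in\Z}\Delta_{k+l}^2F_k,\qquad\|\Delta_{k+l}F_k\|_{2\to2}\le C2^{-\delta|l|}.
\end{equation}

\begin{thm}\label{boot}
Let $T_k$ be regular at level $k$, let $2\le p<\infty$, and let $\eta>0$. Then, for all $l\in\Z$,
$$
\cR_p(P_{k+l}\iota T_k)+\cR_p(\Delta_{k+l}\iota T_k)\le C_\eta2^{\eta|l|}.
$$
\end{thm}

\begin{proof}
The map $\Delta_k$ is the product of $P_k$ and a map of the type in (F2). So it is enough to treat $P_{k+l}$. An operator that is regular at level $k$ is also regular at level $k+l$, with any smaller exponent $\delta'$ and with its constant multiplied by at most $4\cdot2^{\delta'|l|}$. By homogeneity we may therefore assume that $l=0$. We may also assume that $T_kZ=\E[a_kZb_k]$ and, by interpolation, that $p\ge4$.

For $X=P_k\iota T_kZ$, the Schwarz inequality gives
$$
XX^*\le CP_k\iota\,\E[a_kZZ^*a_k^*],\qquad X^*X\le CP_k\iota\,\E[b_k^*Z^*Zb_k].
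$$
Put $\Psi_kZ=\E[a_kZa_k^*]$ and $\Theta_k=P_k\iota\Psi_k$. By (F1) and symmetry, it suffices to show that for $2\le q<\infty$,
\begin{equation}\label{DD}
\Big\|\sum_k\Theta_kZ_k\Big\|_q\le C\Big\|\sum_kZ_k\Big\|_q\quad\text{whenever}\quad Z_k\ge0.
\end{equation}
Normalize $a_k$ so that $|\alpha_k|\le1/2$. Add to $\Psi_k$ the completely positive regular map $Z\mapsto h_k[N]Zh_k[N]$, where $h_k=(1-\E|\alpha_k|^2)^{1/2}$. This only increases the left-hand side of \eqref{DD}, and now $\Psi_k$ has symbol $1$. The sequence
$$
\Theta_k^0=\Theta_k-P_k\iota=P_k\iota(\Psi_k-1)
$$
is centred, by Lemma \ref{L2}(i) and the inequality $\|(1-P_{k+l})P_k\|_{2\to2}\le C4^{-l}$.

Inequality \eqref{DD} is trivial for $q=1$. Suppose that it holds for some $q$. The Schwarz inequality for the completely positive maps $\Theta_k$ and (F1) give $\cR_{2q}(\Theta_k)\le C$. In the same way (F3) gives $\cR_{2q}(P_k\iota)\le C$. Let $r=2$ or $2<r<2q$. By \eqref{cen}, (F2) and (F4),
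$$
\Big\|\sum_k\Theta_k^0Z_k\Big\|_r\le C\sum_l\cR_r(\Delta_{k+l}\Theta_k^0)\,\|(Z_k)\|_{\Rad_r}\le C\Big\|\sum_kZ_k\Big\|_r.
$$
In the last step we used that $-\sum Z_k\le\sum\pm Z_k\le\sum Z_k$. Together with (F3), this proves \eqref{DD} for the exponent $r$. Thus we pass from $q=1$ to $q=2$, and then to any $q\in(2,\infty)$ in finitely many steps.
\end{proof}

The next lemma allows different decompositions on the two sides of a transformer.

\begin{lem}\label{sum}
Let $(I,M)$ be a model on a space $\K'$, with associated maps $P_k'$ and $\Delta_k'$. Let $F_k$ map operators on $\h$ to operators on $\K'$. Suppose that $(F_k)$ is centred with respect to $M$, that $(\iota F_k^*)$ is centred with respect to $N$, and that
$$
\cR_p(\Delta'_{k+l}F_k)\le C_{p,\eta}2^{\eta|l|}\quad\text{for all}\quad1<p<\infty,\quad\eta>0.
$$
Then $\|\sum_kF_k\|_{p\to p}\le C$ for $1<p<\infty$.
\end{lem}

\begin{proof}
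Put $F_{k,l,l'}=\Delta'_{k+l}F_k\iota^*\Delta_{k+l'}$. By \eqref{cen}, applied on both sides,
$$
\sum_kF_k=\sum_{l,l'}\sum_k\Delta'_{k+l}F_{k,l,l'}\Delta_{k+l'}\iota,\qquad\|F_{k,l,l'}\|_{2\to2}\le C2^{-\delta(|l|+|l'|)/2}.
$$
By (F2), the inner sum has norm at most $C\cR_p(F_{k,l,l'})$ on $\bS_p$. These numbers are summable by (F4).
\end{proof}

\begin{thm}\label{std}
Let $T_k$ be standard at level $k$ with symbol $\sigma_k$, and let $1<p<\infty$. Then the following holds:

{\rm(i)} $\cR_p(T_k)\le C$;

{\rm(ii)} if the functions $\Sigma_k=\sum_{i\ge k}\sigma_i$ are uniformly bounded, then $\|\sum_kT_k\|_{p\to p}\le C$.
\end{thm}

\begin{proof}
For $p\ge2$, write
$$
\iota T_k=P_k\iota T_k+\sum_{l\ge1}(P_{k+l}-P_{k+l-1})\iota T_k.
$$
Statement (i) follows from Lemma \ref{L2}(ii), Theorem \ref{boot} and (F4). For $p<2$ it follows by duality.

To prove (ii), note that $\Sigma_k$ satisfies \eqref{hol}, as we see by summing a geometric series. By \eqref{om2}, the transformer $\Pi_kZ=\Sigma_k[N]\,(\iota^*P_k\iota Z)$ is standard at level $k$, and its symbol is $\Sigma_k$. Hence $T_k'=T_k-\Pi_k+\Pi_{k+1}$ is standard with symbol $0$. By (i) and Lemma \ref{L2}, the sequence $F_k=\iota T_k'$ satisfies the hypotheses of Lemma \ref{sum} with $M=N$. It remains to observe that $\sum T_k=\sum T_k'+\Pi_{k_0}$, where $k_0$ is the smallest index.
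\end{proof}

\section{\bf Lipschitz type estimates in $\bS_p$ with $1<p<\infty$}

Fix a tuple $A$, an index $j$, an integer $m\ge1$ and a function $f$ with $\|f\|_{\Lip}\le1$. Take the model of Theorem \ref{model} with $t_0=2^m$. Then \eqref{m1} and \eqref{m2} hold for $-m\le k<m$, and all sums below are over this range. The constants depend only on $n$ and $p$.

\begin{lem}\label{S}
For $|\xi|\le1$, the transformer $S_{k,\xi}$ is standard at level $k$, with symbol $b_{k,\xi}*g_k$.
\end{lem}

\begin{proof}
After rescaling we may assume that $k=0$. Write $b=b_{0,\xi}$, so that $|b|\le C$ by \eqref{ck}. We have $S_{0,\xi}=\int_0^1S^u\,du$, where
$$
S^uZ=\int b(x)e^{-uH(x)}Ze^{-(1-u)H(x)}\,dx.
$$

Let $u\le1/2$ and $t=1-u$. By \eqref{FK},
$$
S^uZ=\E[U_uZY],\qquad Y=\int b(x)e^{-ix\cdot\X_u}e^{-tH(x)}\,dx,
$$
and $\|Y\|\le C$ by \eqref{Bes}. By \eqref{var} and \eqref{m1}, $U_u$ is regular with symbol $e^{iy\cdot\X_u}$. Condition \eqref{hol} holds because $\E|e^{iy\cdot\X_u}-1|^2=2(1-g(y)^u)$.

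We claim that $Y$ is regular with symbol $\beta(y)=\int b(x)e^{-ix\cdot\X_u}g(y-x)^t\,dx$. This function is bounded and Lipschitz. Put $G(x)=e^{-tH(x)/2}$ and $h(x)=g(y-x)^{t/2}$. Then
$$
(G(x)-h(x))\f=\E\big[(U_{t/2}-e^{iy\cdot\X_{t/2}})\f\;e^{-ix\cdot\X_{t/2}}\big].
$$
So $\int\|(G(x)-h(x))\f\|^2dx\le C[\f]_y^2$ by \eqref{Pl}, \eqref{var} and \eqref{m1}. Since $G^2-h^2=(G+h)(G-h)$, the Schwarz inequality and \eqref{Bes} give $\|(Y-\beta(y))\f\|\le C[\f]_y$. The same argument applies to $Y^*$, and the claim is proved.

Thus $S^u$ is regular, with symbol $\E[e^{iy\cdot\X_u}\beta(y)]=(b*g)(y)$. For $u>1/2$ we interchange the left and right factors. Including $u$ in the probability space, we see that $S_{0,\xi}$ is regular with symbol $b*g$.

Now let $\f$ and $\f'$ be unit vectors. By \eqref{m2}, $\|e^{-uH(x)}\f\|_{0,x}\le Cu^{-1/2}\|e^{-uH(x)/2}\f\|$. Hence \eqref{om1} and \eqref{Bes} give
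$$
\omega_l\big(S^u(\f\otimes\f')\big)\le C2^{-\e l}\big(u(1-u)\big)^{-n-1/2},\qquad l\ge0.
$$
The left-hand side is also at most $C$, because $S^u$ is regular. Therefore it is at most $C2^{-\e l/(2n+1)}(u(1-u))^{-1/2}$, which is integrable in $u$. So $S_{0,\xi}$ is localizing. Its adjoint has the same form, with $\bar b$ in place of $b$.
\end{proof}

The exponentials of $A_j$ in \eqref{der} may destroy localization with respect to the other operators of the tuple. For this reason we cannot apply Theorem \ref{std} to $\Gamma_k$ directly. The following lemma replaces these exponentials by functions of $N$, which preserve localization.

\begin{lem}\label{ej}
Let $S_k$ be standard at level $k$, let $\theta,\theta'\in[-1,1]$, and let $\xi=\theta+\theta'$. Put $e_{k,\xi}(x)=e^{i\xi2^{-k}x_j}$. Then, for $1<p<\infty$,
$$
\Big\|\sum_k\Big(e^{i\theta2^{-k}A_j}(S_kZ)e^{i\theta'2^{-k}A_j}-(S_kZ)\,e_{k,\xi}[N]\Big)\Big\|_p\le C\|Z\|_p.
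$$
\end{lem}

\begin{proof}
Consider the single self-adjoint operator $M=A_j\oplus N_j$ on $\K'=\h\oplus\K$, and the isometries $V_1\f=\f\oplus0$ and $V_2\f=0\oplus V\f$. By \eqref{m1},
\begin{equation}\label{M}
\big\||M-y_j|^\e V_s\f\big\|\le C[\f]_y,\qquad s=1,2.
\end{equation}
Put $M_k=2^{-k}M$ and $\iota_sZ=V_1ZV_s^*$. Define
$$
\Omega_{k,1}X=e^{i\theta M_k}Xe^{i\theta'M_k}-e^{i\xi M_k}X,\qquad\Omega_{k,2}X=e^{i\xi M_k}X-Xe^{i\xi M_k},
$$
and $F_{k,s}=\Omega_{k,s}\iota_sS_k$. The $k$th term of our sum equals $V_1^*(F_{k,1}Z)V_1+V_1^*(F_{k,2}Z)V_2$. So it suffices to check the three hypotheses of Lemma \ref{sum} for $F_{k,s}$.

For the model $(I,M)$, the transformer $\Omega_{k,s}$ is regular at level $k$ with symbol $0$. It commutes with all $P_i'$ and $\Delta_i'$. Theorem \ref{boot} gives $\cR_p(\Delta'_{k+l}\Omega_{k,s})\le C_\eta2^{\eta|l|}$ for $p\ge2$, and by duality for $p<2$. Since $\cR_p(S_k)\le C$ by Theorem \ref{std}(i), the same bound holds for $\Delta'_{k+l}F_{k,s}$.

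Next we show that $(F_{k,s})$ is centred with respect to $M$. Lemma \ref{L2}(i) for $\Omega_{k,s}$ gives the required bound for $P'_{k-l}F_{k,s}$. By \eqref{M}, the proof of \eqref{om1} shows that $\|(1-P_i')\iota_sZ\|_1\le C\omega_i(Z)$. Since $S_k$ is localizing, the map
$$
(1-P'_{k+l})F_{k,s}=\Omega_{k,s}(1-P'_{k+l})\iota_sS_k
$$
has norm at most $C2^{-\delta l}$ on $\bS_1$. By interpolation it satisfies a bound of the same form on $\bS_2$.

Finally, we show that $(\iota F_{k,s}^*)$ is centred with respect to $N$. The bound for $F_{k,s}\iota^*(1-P_{k+l})$ follows from Lemma \ref{L2}(ii) for $S_k^*$. Apply \eqref{atom} first to $S_k$ and then, with the help of \eqref{M}, to $\Omega_{k,s}$. This gives
$$
\|F_{k,s}(\f\otimes\f')\|_1\le C2^{-\delta l}\|\f\|_{k-l,y}\|\f'\|_{k-l,y}.
$$
By \eqref{dec} and interpolation, $\|F_{k,s}\iota^*P_{k-l}\|_{2\to2}\le C2^{-\delta l}$.
\end{proof}

\begin{thm}\label{G}
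If $1<p<\infty$, then $\|\sum_k\Gamma_k\|_{p\to p}\le C_{n,p}$.
\end{thm}

\begin{proof}
It is enough to estimate the transpose with respect to the bilinear pairing $\trace(XY)$, for all $p\in(1,\infty)$. The substitution $u\mapsto1-u$ shows that $S_{k,\xi}$ is its own transpose. So by \eqref{der} the transpose of $\Gamma_k$ is
$$
Z\mapsto\int_{-1}^1\int_0^1i\xi\,e^{i(1-v)\xi2^{-k}A_j}(S_{k,\xi}Z)e^{iv\xi2^{-k}A_j}\,dv\,d\nu(\xi).
$$
The measure $|\xi|\,d\nu(\xi)$ is finite on $[-1,1]$. By Lemmas \ref{S} and \ref{ej}, it suffices to estimate $\sum T_k$, where
$$
T_kZ=\int_{-1}^1i\xi\,(S_{k,\xi}Z)\,e_{k,\xi}[N]\,d\nu(\xi).
$$
By Lemma \ref{S} and \eqref{om2}, $T_k$ is standard at level $k$. Since $\partial_jg(x)=g(x)\int_{-1}^1i\xi e^{i\xi x_j}d\nu(\xi)$, its symbol is
$$
\sigma_k(y)=\int_{-1}^1i\xi\,e_{k,\xi}(y)\,(b_{k,\xi}*g_k)(y)\,d\nu(\xi)=\partial_j(c_k*g_k)(y)=\partial_j(f_k-f_{k+1})(y).
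$$
Hence $\Sigma_k=\partial_jf_k-\partial_jf_m$, which is bounded by \eqref{ck}. Theorem \ref{std}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{def}, only (iii) remains. Let $\|f\|_{\Lip}\le1$ and $K_j=B_j-A_j$. The function $\tau\mapsto f^{(m)}(A+\tau K)$ is continuously differentiable in the operator norm. Its derivative is the sum over $j$ of
$$
\partial_jf_m(0)K_j+\sum_k\Gamma_k(K_j),
$$
where $\Gamma_k$ is formed for the tuple $A+\tau K$ and the index $j$. By Theorem \ref{G}, this derivative has $\bS_p$ norm at most $C\max_j\|K_j\|_p$. Closed balls of $\bS_p$ are convex and closed in the operator norm. So we can integrate over $\tau\in[0,1]$ and then let $m\to\infty$.
\end{proof}

The following corollary should be compared with \cite{Pe3}, where such estimates are obtained for the ordered calculus with $n=2$, $p\le2$ and Besov functions.

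\begin{cor}
Let $1<p<\infty$, let $A$ be a tuple, let $Q$ be a bounded operator, and let $f$ and $h$ be Lipschitz functions on $\R^n$. Then
\begin{align*}
\|[f(A),Q]\|_p&\le C_{n,p}\|f\|_{\Lip}\max_j\|[A_j,Q]\|_p,\\
\|[f(A),h(A)]\|_p&\le C_{n,p}\|f\|_{\Lip}\|h\|_{\Lip}\max_{i,j}\|[A_i,A_j]\|_p.
\end{align*}
\end{cor}

\begin{proof}
We may assume that $Q=Q^*$. Apply \eqref{lip} to $B_j=e^{itQ}A_je^{-itQ}$, for which $\|B_j-A_j\|_p\le|t|\,\|[A_j,Q]\|_p$ and $f(B)=e^{itQ}f(A)e^{-itQ}$. Divide by $|t|$ and let $t\to0$. The second inequality follows by applying the first one twice.
\end{proof}

{\bf Remark.} One can also arrange that a function $h(x_j)$ of a single variable is always sent to $h(A_j)$. For $S\subset\{1,\dots,n\}$ put $f_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}f(x_{S'},0)$, which is a function of the variables in $S$. Then $f=\sum_Sf_S$, and $f_S=0$ if $S$ contains a variable on which $f$ does not depend. The calculus $f\mapsto f(0)I+\sum_{S\ne\varnothing}f_S((A_j)_{j\in S})$ has this additional property and still satisfies Theorem \ref{main}.

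\section{\bf The cases $p=1$ and $p=\infty$. Comparison with the ordered calculus}

No calculus that satisfies (ii) can satisfy \eqref{lip} for $p=1$ or $p=\infty$. Indeed, take $f(x)=|x_1|$ and tuples $(A_1,0,\dots,0)$. The absolute value is not Lipschitz in the operator norm \cite{Ka} or in the trace norm \cite{Da}. Under the Besov condition, however, our calculus admits estimates in these norms too. Put $\|f\|_{B^1_{\infty,1}}=\sum_k2^{-k}\|c_k\|_{L^\infty}$, which is equivalent to the usual seminorm.

\begin{thm}
Let $1\le p\le\infty$, and let $f$ be a Lipschitz function on $\R^n$ with $\|f\|_{B^1_{\infty,1}}<\infty$. Then for arbitrary tuples $A$ and $B$,
$$
\|f(A)-f(B)\|_p\le C_n\big(\|f\|_{\Lip}+\|f\|_{B^1_{\infty,1}}\big)\max_j\|A_j-B_j\|_p.
$$
\end{thm}

\begin{proof}
The representation $S^uZ=\E[U_uZY]$ in the proof of Lemma \ref{S}, its mirror image, and \eqref{der} give $\|\Gamma_k\|_{p\to p}\le C_n2^{-k}\|c_k\|_{L^\infty}$. We sum over $k$ and argue as in the proof of Theorem \ref{main}.
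\end{proof}

For a Schwartz function $f$, the ordered calculus is given by
$$
f^{\rm ord}(A)=(2\pi)^{-n}\int\hat f(\eta)\,e_A(\eta)\,d\eta,\qquad e_A(\eta)=e^{i\eta_1A_1}\cdots e^{i\eta_nA_n}.
$$

\begin{thm}\label{ord}
Let $1\le p\le\infty$, and suppose that $\mu=\max_{i,j}\|[A_i,A_j]\|_p<\infty$. Then for every Schwartz function $f$,
$$
\|f(A)-f^{\rm ord}(A)\|_p\le C_n\,\mu\int|\eta|^2|\hat f(\eta)|\,d\eta.
$$
\end{thm}

\begin{proof}
Let $c$ be a Schwartz function. By \eqref{FK}, $\Phi_0(c;A)=\E[\hat c(\X_1)U_1]$. Since $\X_1$ has density $(2\pi)^{-n}\hat g$, we also have $(c*g)^{\rm ord}(A)=\E[\hat c(\X_1)e_A(\X_1)]$.

Interchanging adjacent factors $e^{i\xi A_i}$ and $e^{i\xi'A_j}$ changes a product of unitary operators by at most $|\xi\xi'|\mu$ in $\bS_p$. Hence $\|U_1-e_A(\X_1)\|_p\le\mu(\Lambda_1+\Lambda_2)^2$, where $\Lambda_1$ and $\Lambda_2$ are the variations of $\X$ on the two halves of $[0,1]$. Each $\Lambda_s$ has finite second moment. It is independent of the increment over the other half, which has a bounded density. Therefore
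$$
\|\Phi_0(c;A)-(c*g)^{\rm ord}(A)\|_p\le C\mu\|\hat c\|_{L^1}.
$$
After rescaling, $\Phi_k(c_k;A)$ differs from $(f_k-f_{k+1})^{\rm ord}(A)$ by at most $C4^{-k}\mu\|\hat c_k\|_{L^1}$. We sum over $k$, noting that $|\eta|\asymp2^{-k}$ on the support of $\hat c_k$ and that $f_m(0)$ and $\nabla f_m(0)$ tend to $0$.
\end{proof}

Our argument does not give the optimal growth of $C_{n,p}$ as $p\to1$ or $p\to\infty$. We also do not know whether the weak type estimate of \cite{CSZ} holds for noncommuting tuples in some calculus satisfying (i) and (ii).

\end{document}
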